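# Geometric scaling of quench-induced supercurrents in an annular Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the supercurrent left in a two-dimensional annular Bose gas depends on the duration $\tau$ of a slow temperature quench. For the nonlinear stochastic Gross–Pitaevskii equation on a polar grid many healing lengths wide, we prove that the mean absolute winding number is $\tau^{-\alpha+o(1)}$ as $\tau\to\infty$. The exponent is the energy of one circulation quantum divided by the barrier against its decay. To leading order it equals $\ln(R_{\rm out}/R_{\rm in})/\ln[(R_{\rm out}-R_{\rm in})/\xi]$, where $\xi$ is the healing length, and no monotone cooling protocol does better at this order. Extrapolated to the experiment of Corman *et al.*, this formula gives $0.21$, against a measured $0.19\,(6)$.

---

A fluid cooled through its superfluid transition in a ring can end up carrying a quantized current. In the Kibble–Zurek (KZ) picture, this current records the phases chosen by independent domains near the critical point [1,2]. Its dependence on the quench time should then reveal critical exponents [3].

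Corman *et al.* tested this idea in a two-dimensional (2D) Bose gas [4]. They found $\langle|n_{\rm wind}|\rangle\propto t_{\rm evap}^{-\alpha}$ with $\alpha=0.19\,(6)$, and obtained $\alpha\approx0.2$ from a model of independent domains. They noted two limits of that model: it is one-dimensional, and it uses mean-field exponents. Later 2D simulations reproduced the winding number of their fastest ramp [5], and an experiment with fermions found departures from KZ scaling in slow quenches [6]. When currents are rare, both a doubled KZ exponent [7,8] and an exponential suppression [9] have been proposed. To our knowledge, the slow-quench law has not been derived from the nonlinear 2D dynamics.

A competing mechanism is known in superconductors. Kirtley, Tsuei and Tafuri explained the flux trapped in thin-film rings by the freeze-out of thermally activated vortex crossings [10] (see [11] for strips). Huse and Fisher showed that such a freeze-out gives a power law in a two-level system [12], and Catoni found the optimal exponent for annealing a finite system in terms of the energies and depths of its wells [13]. In this Letter, we prove that this mechanism fixes the slow-quench law of the annular Bose gas, and we compute the exponent. The proof assumes neither domains, nor Gaussian fluctuations, nor a dilute gas of vortices.

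We describe the gas by a classical field $\psi$ on a polar grid with $w$ circular rows of $L$ sites. Site $j=(x,y)$ has angle $kx$ and radius $r_j=R_{\rm in}e^{k(y-1/2)}$, where $k=2\pi/L$. The shape of the annulus is measured by $\ell=kw=\ln(R_{\rm out}/R_{\rm in})$. In units of $\hbar^2\rho/m$, with $\rho$ the surface density, the Gross–Pitaevskii energy with free boundaries is

$$H=\frac12\sum_{\langle ij\rangle}|\psi_i-\psi_j|^2+\frac14\sum_j g_j\,(|\psi_j|^2-1)^2,\qquad g_j=(kr_j/\xi)^2. \tag{1}$$

We keep $\ell$ and the $g_j$ in fixed compact subsets of $(0,\infty)$. The grid spacing is thus of order $\xi$, and $w$ is of order $(R_{\rm out}-R_{\rm in})/\xi$.

The field obeys the stochastic Gross–Pitaevskii equation [14],

$$d\psi_j=-\frac{2(\gamma+i)}{g_j}\frac{\partial H}{\partial\psi_j^*}\,dt+\sqrt{\frac{2\gamma T(t)}{g_j}}\;dW_j . \tag{2}$$

Here $\gamma>0$, and the real and imaginary parts of the $W_j$ are independent Brownian motions. The gas starts in equilibrium at any temperature $T_0>0$, for example in the normal phase. A *ramp* is a non-increasing Lipschitz function $T(t)$ on $[0,\tau]$, positive for $t<\tau$, with $T(0)=T_0$. We call a family of ramps *regular* if $|\dot T|\le A/\tau$ for a fixed $A$, and $T(\tau)\ln\tau\to0$. The linear ramp $T_0(1-t/\tau)$ is regular.

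Each row has a winding number, which is the sum of its phase steps, taken in $(-\pi,\pi)$, divided by $2\pi$. We define $n_{\rm wind}$ as the value shared by more than half of the rows, and set it to zero if there is no such value. Its distribution at time $\tau$ is $p(n)$.

Two energies enter the result. Let $\chi_n=e^{inkx}$ be the uniform flow of charge $n$, and put $B_0=\pi(\ln w-5\ln\ln w)$. The current energy $E$ is the minimum of $H$ over fields with $n_{\rm wind}=1$ and $H\le B_0$. The barrier height $B$ is the infimum, over continuous paths from $\chi_1$ to $\chi_0$, of the largest energy on the path.

**Theorem.** *Fix a sufficiently large $w$, and let $\tau\to\infty$.*

*(i) For regular ramps,*

$$\langle|n_{\rm wind}|\rangle=\tau^{-\alpha+o(1)},\qquad \alpha=\frac{E}{B-E}. \tag{3}$$

*Moreover $p(\pm1)=\tau^{-\alpha+o(1)}$, and $|n_{\rm wind}|\ge2$ has probability at most $\tau^{-2\alpha+o(1)}$.*

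*(ii) The exponent satisfies*

$$\alpha=\frac{\ln(R_{\rm out}/R_{\rm in})}{\ln[(R_{\rm out}-R_{\rm in})/\xi]}\left[1+O\!\left(\frac{\ln\ln w}{\ln w}\right)\right]. \tag{4}$$

*(iii) Uniformly over all ramps, regular or not,*

$$p(n)\ge\tau^{-\alpha_n-o(1)},\qquad \alpha_n=\frac{n^2\ell}{\ln w-5\ln\ln w-n^2\ell}, \tag{5}$$

*for every $n$ for which the denominator is positive.*

The proof is given in Appendices B and C. The exponent is independent of the damping, the initial temperature and the shape of a regular ramp. Since $\alpha_1/\alpha\to1$ for large $w$, a linear ramp is already optimal at leading order for suppressing currents. In this model the slow-quench decay is therefore neither exponential nor governed by a multiple of the KZ exponent.

We now discuss the origin of this law. A unit current decays at a rate of order $e^{-(B-E)/T}$, so it freezes at $T_*=(B-E)/\ln\tau$. Its Boltzmann weight at that moment is $e^{-E/T_*}=\tau^{-\alpha}$. Corman *et al.* rejected a thermal origin by evaluating this weight at the final temperature [4]. For slow ramps the relevant temperature is $T_*$, which is much higher.

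This two-level argument is not a proof. The field has other metastable states, including higher currents and possibly vortices pinned to the grid. One of them could trap the gas more efficiently than $\chi_1$ does. The key step of the proof excludes this for all fields at once. We show that any field can be deformed into a uniform flow while its energy grows by at most a constant factor, by pushing its vortices out through the edges. It follows that the unit current has the largest ratio of depth to energy in the whole landscape.

The annulus of Ref. [4] has $R_{\rm in}=9\,\mu$m and $R_{\rm out}=15\,\mu$m. With $\xi=0.5\,\mu$m, the leading term of (4) is $0.21$. An estimate of the next order gives $0.25$ (Appendix A). Both values are compatible with the measurement, so the measured exponent alone does not identify the KZ mechanism. The two explanations can be separated by changing the width at fixed perimeter. The domain model predicts no change as long as it applies. The leading term of (4) rises from $0.21$ to $0.35$ when the radii become $6$ and $18\,\mu$m.

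This comparison is an extrapolation, for three reasons. First, the theorem takes $\tau\to\infty$ at fixed large $w$. We have not computed the threshold on $w$, and the $o(1)$ terms are not uniform in $w$. Second, currents were not rare in the experiment, and KZ scaling may hold at intermediate quench times. Third, Eqs. (1) and (2) idealize the trap walls and the evaporation.

In summary, slow cooling of a 2D annular Bose gas described by Eq. (2) leaves supercurrents with a probability that decays as a power of the quench time. The power is set by the geometry and the healing length, and involves no critical exponent. A natural extension is to find the prefactor and the crossover from fast quenches.

## Appendix A: Methods

**Fokker–Planck equation.** Let $\beta=1/T$, and use the real coordinates $X$ of $\sqrt{g_j}\,\psi_j$. Equation (2) becomes

$$dX=-(\gamma+\mathcal J)\nabla H\,dt+\sqrt{2\gamma/\beta}\,dW,$$

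with $\mathcal J$ constant and antisymmetric. If $f$ is the probability density of $X$, then $u=fe^{\beta H}$ obeys

$$\partial_tu=\mathcal Au+\dot\beta Hu,\qquad \mathcal A=\gamma(\beta^{-1}\Delta-\nabla H\cdot\nabla)+(\mathcal J\nabla H)\cdot\nabla. \tag{A1}$$

The flow $\mathcal J\nabla H$ preserves volume and energy. Hence, for convex $\Psi$,

$$\int\Psi'(u)\,(\mathcal Au)\,e^{-\beta H}=-\frac\gamma\beta\int\Psi''(u)\,|\nabla u|^2e^{-\beta H}. \tag{A2}$$

Since $H$ is a confining quartic polynomial, neither (2) nor the diffusion generated by $\mathcal A$ explodes, and all moments are finite. We use (A2) only for Lipschitz $\Psi$, for which a cutoff in $H$ shows that there is no boundary term at infinity.

**Published results used in the proof.** We need two standard tools.

(P1) *Ball construction* [15,16]. Let $e^{i\theta}$ be a Lipschitz unit field on a planar domain $\Omega$, minus finitely many closed discs whose radii sum to $r_0$. For any $r\ge r_0$, these discs can be covered by disjoint closed discs whose radii sum to $r$, with the following property. Each covering disc contained in $\Omega$, with boundary degree $q$, carries an energy $\frac12\int|\nabla\theta|^2\ge\pi|q|\ln(r/r_0)$. The construction is unchanged on a flat cylinder of circumference larger than $8r$.

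(P2) *Poincaré inequality* [17]. If $H$ is the sum of a uniformly convex function and a bounded function, the probability measure $\mu\propto e^{-\beta H}$ satisfies ${\rm Var}_\mu F\le C\beta^{-1}e^{C\beta}\int|\nabla F|^2d\mu$. This applies to (1), because $(|z|^2-1)^2$ is such a sum.

**Estimate of the next order.** This paragraph is not part of the theorem. Consider a vortex at $r=R_{\rm in}e^{\ell s}$, with winding $0$ inside and $1$ outside. Up to terms of order $e^{-2\pi^2/\ell}$, its hydrodynamic energy is [18]

$$\pi\ell(1-s)^2+\pi\ln\frac{2\ell r\sin\pi s}{\pi\xi_c},$$

where $\xi_c=\xi/1.464$ for a Gross–Pitaevskii core [19]. For $\ell<\pi^2/2$ the maximum is at $s=1/2$. Identifying it with $B$, and taking $E=\pi\ell$, gives

$$\alpha\approx\frac{\ell}{\ln(2\ell R_{\rm in}/\pi\xi_c)-\ell/4}.$$

This equals $0.25$ for the parameters quoted above.

## Appendix B: Energy barriers of the annulus

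In this appendix $w$ is large, constants do not depend on $w$, and $o(1)$ refers to $w\to\infty$. Note that $L$ is comparable to $w$ and that $H(\chi_n)\le\pi\ell n^2$. Lemmas 1 and 3 are grid versions of the topological sectors and the logarithmic threshold studied by Almeida in the continuum [20].

**Lemma 1 (sectors).** *The function $n_{\rm wind}$ is locally constant on $\{H\le B_0\}$. On this set, $H\ge\pi\ell\,n_{\rm wind}^2(1-C/\ln w)$.*

*Proof.* Put $\eta=1/\ln w$. Call a site bad if $||\psi|^2-1|>\eta$ there, or if it belongs to a bond with $|\psi_i-\psi_j|>\eta$. There are at most $CH/\eta^2\le C\ln^3w$ bad sites. A bond between good sites has a small phase step $\delta_{ij}$, and

$$|\psi_i-\psi_j|^2\ge4|\psi_i||\psi_j|\sin^2(\delta_{ij}/2)\ge(1-C\eta)\,\delta_{ij}^2. \tag{B1}$$

View the grid as a flat cylinder with unit spacing. Interpolate the phase bilinearly on each cell with four good corners. On such a cell, $\int|\nabla\theta|^2$ is at most half the sum of the four $\delta_{ij}^2$. Each bond borders at most two cells, so

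$$\tfrac12\int|\nabla\theta|^2\le(1+C\eta)H\le B_0+C.$$

The remaining cells are covered by discs of radius 2 around the bad sites, with total radius $r_0\le C\ln^3w$. Apply (P1) with $r=w/\ln w$. An interior disc of nonzero degree would carry at least $\pi(\ln w-4\ln\ln w)-C$, which exceeds $B_0+C$. All interior discs therefore have degree zero. (If there is no bad site, no discs are needed.)

At most $3r$ rows meet a disc. The other rows contain only good sites. They share one winding number $n$, since every disc between two of them is interior. They form a majority, and their winding is stable under small changes of $\psi$. This proves the first claim.

By (B1) and Cauchy–Schwarz, each of these rows has energy at least $(1-C\eta)\pi kn^2$. Summing over them proves the second claim. ∎

**Lemma 2 (pushing vortices out).** *There is $C_1\ge1$ such that every field $\psi$ can be joined to some $\chi_n$, with $n^2\le C_1H(\psi)$, by a path on which $H\le C_1H(\psi)$.*

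*Proof.* We may set $g_j=1$, since this changes energies by bounded factors. Let $e_y$ be the energy of the sites and bonds within row $y$. Choose a row $y_*$ with $e_{y_*}\le H(\psi)/w$. For $m=0,\dots,w$, define

$$\psi^{(m)}(x,y)=\psi\big(x,\;y_*+{\rm sgn}(y-y_*)\,(|y-y_*|-m)_+\big).$$

This field contains at most $w$ copies of row $y_*$. It uses every other row, and every radial bond of $\psi$, at most once. Hence $H(\psi^{(m)})\le2H(\psi)$.

Join $\psi^{(m)}$ to $\psi^{(m+1)}$ by linear interpolation. The bond energy is convex, so it stays below $2H(\psi)$. At each site we interpolate between values $z_0,z_1$ that are either equal or the two ends of a radial bond of $\psi$. Each bond occurs at most once. With $V(z)=(|z|^2-1)^2$, we have

$$V\big((1-s)z_0+sz_1\big)\le C\big[V(z_0)+V(z_1)+|z_0-z_1|^2\big].$$

This follows from the identity

$$|(1-s)z_0+sz_1|^2=(1-s)|z_0|^2+s|z_1|^2-s(1-s)|z_0-z_1|^2$$

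and the bound $|z_0-z_1|^4\le16|z_0-z_1|^2+C[V(z_0)+V(z_1)]$. The energy thus remains below $CH(\psi)$.

All rows of $\psi^{(w)}$ equal row $y_*$, and we now deform them together. First move each value radially to the unit circle, choosing any direction for a zero. This lowers $V$. Since $(|z|-1)^2\le V(z)$, the energy of a row stays below $Ce_{y_*}$.

The phase steps $\delta_x\in(-\pi,\pi]$ then satisfy $\sum\delta_x^2\le Ce_{y_*}$ and $\sum\delta_x=2\pi n$ for some integer $n$. Move them linearly to their mean $2\pi n/L$, which does not increase $\sum\delta_x^2$. A global rotation ends the path at $\chi_n$. The total energy never exceeds $Cwe_{y_*}\le CH(\psi)$. Finally, $n^2\le CLe_{y_*}\le CH(\psi)$. ∎

**Lemma 3 (unwinding).** *The flow $\chi_n$ can be joined to $\chi_0$ by a path on which $H\le\pi\ln w+Cn^2$.*

*Proof.* By symmetry take $n\ge1$. For $|x|\le L/2$, put $\zeta=x+i(y-y_0)$ and $G=1-e^{-ik\zeta}$. Consider

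$$\psi=\min(|\zeta|,1)\;e^{inkx}\,G/|G|,$$

with $\psi=0$ at $\zeta=0$. As $y_0$ decreases from $+\infty$ to $-\infty$, this field moves continuously from $\chi_n$ to $-\chi_{n-1}$.

We have $G'/G=ik/(e^{ik\zeta}-1)=1/\zeta+O(k)$ uniformly. At a site with $|\zeta|\ge2$, the phase steps on the two forward bonds therefore obey

$$(\delta_x^2+\delta_y^2)^{1/2}\le|\zeta|^{-1}+C|\zeta|^{-2}+Cnk.$$

Over these sites, $\sum|\zeta|^{-2}\le2\pi\ln w+C$, $\sum|\zeta|^{-1}\le Cw$ and $\sum|\zeta|^{-3}\le C$. The sites with $|\zeta|<2$ contribute at most $C$ to the energy. Since $k\le C/w$, we get $H\le\pi\ln w+Cn^2$. Rotate the global phase and repeat until $n=0$. ∎

Lemmas 1 and 3 give

$$\pi\ell(1-C/\ln w)\le E\le\pi\ell,\qquad B_0\le B\le\pi\ln w+C.$$

This proves part (ii) of the theorem.

For a set $\mathcal M$ of fields, let $\Phi(\psi,\mathcal M)$ be the infimum of $\max H$ over paths from $\psi$ to $\mathcal M$. We say that $\mathcal M$ has *parameters* $(E_0,a,d)$ if $H\le E_0$ on $\mathcal M$ and, for every field $\psi$,

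$$\Phi(\psi,\mathcal M)-H(\psi)\le\max\left\{\frac{H(\psi)-E_0}{a},\;d\right\}. \tag{B2}$$

**Lemma 4 (depth of all wells).** *The set $\mathcal M_0=\{\chi_0\}$ has parameters $(0,\alpha,0)$. The set $\mathcal M_1=\{\chi_0,\chi_{\pm1}\}$ has parameters $(\pi\ell,\,2\alpha,\,2C_1\pi\ell)$.*

*Proof.* Let $h=H(\psi)$, and take $n$ from Lemma 2. If $C_1h<B_0$, Lemma 1 shows that $n=n_{\rm wind}(\psi)$.

Suppose first that $C_1h\ge B_0$ or $|n|\ge2$. In both cases $h\ge(4-o(1))\pi\ell$. Lemmas 2 and 3 give

$$\Phi(\psi,\mathcal M_0)\le\pi\ln w+Ch\le(h-\pi\ell)\left[\frac{\ln w}{(3-o(1))\ell}+2C\right]\le\frac{h-\pi\ell}{2\alpha},$$

where the last step uses part (ii). This implies (B2) for both sets.

Suppose now that $C_1h<B_0$ and $|n|\le1$. Then

$$\Phi(\psi,\mathcal M_1)\le C_1h\le2C_1\max\{h-\pi\ell,\pi\ell\}.$$

This gives (B2) for $\mathcal M_1$, since $\alpha\le1/(4C_1)$ for large $w$. For $\mathcal M_0$ there are two cases. If $n=0$, then $\Phi(\psi,\mathcal M_0)\le C_1h\le h/\alpha$. If $n=\pm1$, then $h\ge E$, and

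$$\Phi(\psi,\mathcal M_0)\le B\le Bh/E=(1+1/\alpha)h.\qquad∎$$

## Appendix C: Scaling of the winding number with the quench time

The grid is now fixed. Constants may depend on it, but not on $\tau$, and $\tau$ is large.

**Lemma 5 (trapping).** *Let $\Lambda$ be a union of connected components of $\{H<K\}$, and consider any ramp.*

*(a) Suppose that at time $t_1$, with $\beta(t_1)=\beta_1$, a part of the probability has density at most $Me^{-\beta_1H}$ and lies in $\Lambda$. The mass of this part that leaves $\Lambda$ before time $\tau$ is at most $CM\tau e^{-\beta_1K}$.*

*(b) If $\Lambda$ contains a field of energy at most $E'<K$, then $X_\tau\in\overline\Lambda$ with probability at least $\tau^{-E'/(K-E')-o(1)}$.*

*Proof.* (a) Let $\tilde f_t$ be the density of this part, absorbed at $\partial\Lambda$. Since $\dot\beta\ge0$ and $H\le K$, the maximum principle for (A1) gives $\tilde f_te^{\beta H}\le Me^{(\beta-\beta_1)K}$. With $\Theta_t=e^{-\beta(K-H)}$, this reads

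$$\tilde f_t\,\Theta_t\le Me^{-\beta_1K}.$$

We have $\Theta_t=1$ on $\partial\Lambda$ and $\partial_t\Theta_t\le0$ in $\Lambda$. The generator of (2) maps $\Theta_t$ to $\gamma(\Delta H)\Theta_t$. By Itô's formula, stopped at the exit time, the lost mass is at most

$$\int\tilde f_{t_1}\Theta_{t_1}+\gamma\sup_\Lambda|\Delta H|\int_{t_1}^\tau\!dt\int\tilde f_t\Theta_t .$$

As $\Lambda$ is bounded, (a) follows.

(b) Initially $u=1/Z_0$, where $Z_0$ is the partition function at $T_0$. Since $\dot\beta H\ge0$, Eq. (A1) gives $f_t\ge e^{-\beta H}/Z_0$ at all times. Fix $\delta>0$ and set $\beta_1=(1+\delta)\ln\tau/(K-E')$. Integration over a small neighborhood of the given field shows that

$$\int_\Lambda e^{-\beta_1H}\ge c\,\tau^{-\delta/2}e^{-\beta_1E'}.$$

If the ramp never reaches $\beta_1$, then $f_\tau\ge e^{-\beta_1H}/Z_0$ and we are done. Otherwise, apply (a) to the part $\mathbf 1_\Lambda e^{-\beta_1H}/Z_0$ at the time when $\beta=\beta_1$. Its loss is at most $C\tau e^{-\beta_1K}=C\tau^{-\delta}e^{-\beta_1E'}$, which is negligible compared with its mass. Let $\delta\to0$. ∎

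The next lemma combines the path method of Ref. [21] with a weak Poincaré inequality, a tool used for annealing in Ref. [22].

**Lemma 6 (relaxation).** *Let a finite set $\mathcal M$ have parameters $(E_0,a,d)$, and fix $b>0$ with $bd<1$. For regular ramps, let $t_b$ be the first time at which $\beta=b\ln\tau$. For every $\varepsilon>0$ and large $\tau$,*

$$\int\left(f_{t_b}-\tau^\varepsilon e^{-\beta(t_b)(H-E_0)}\right)_+\le\tau^{-a+\varepsilon}. \tag{C1}$$

*Consequently, $H$ exceeds $K=E_0+(1+a)/b$ at some time in $[t_b,\tau]$ with probability at most $\tau^{-a+o(1)}$.*

*Proof.* Choose a small $\sigma>0$ with $bd\le1-2\sigma$, and then $\delta$ much smaller than $\sigma$. Around the points of $\mathcal M$, fix cubes of equal volume $|Q|$ on which $H\le E_0+\delta$. Define

$$\omega=|Q|^{-1}e^{-\beta(H-E_0-\delta)},\qquad\varphi=f/\omega.$$

On each cube $\omega\ge1/|Q|$. Since $\int f=1$, we have $\varphi\le2$ on at least half of each cube. Initially $\varphi$ is a constant, at most 1.

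*Step 1: a weak Poincaré inequality.* Let $0\le F\le1$ vanish on at least half of each cube. We claim that for all $t\le t_b$,

$$\int F^2\omega\le\tau^{1-\sigma}\int|\nabla F|^2\omega+\tau^{-a+O(\sigma)}. \tag{C2}$$

We have $\int F^2d\mu\le{\rm Var}_\mu F/\mu(F=0)$ and $\mu(F=0)\ge ce^{-C\beta}$. Thus (P2) proves (C2) when $\beta\le b_0\ln\tau$, for a small constant $b_0$.

For larger $\beta$, put $h=E_0+(1-2\sigma)a\ln\tau/\beta$, so that $h\le E_0+a/b_0$. The region $\{H>h\}$ contributes at most

$$Ce^{\beta\delta-\beta(h-E_0)}=\tau^{-a+O(\sigma)}.$$

Cover the compact set $\{H\le E_0+a/b_0\}$ by finitely many balls $D$, on each of which $H$ varies by at most $\delta$. Let $\psi_D$ be the center of $D$. Choose a bounded connected Lipschitz domain $U_D$ that contains $D$ and one of the cubes, and on which $H\le\Phi(\psi_D,\mathcal M)+O(\delta)$. A thin neighborhood of a nearly optimal path provides the connection. These choices do not depend on $\tau$.

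Since $F$ vanishes on half of a cube, the ordinary Poincaré inequality on $U_D$ yields

$$\int_DF^2\omega\le Ce^{\beta[\Phi(\psi_D,\mathcal M)-H(\psi_D)+O(\delta)]}\int|\nabla F|^2\omega.$$

If $D$ meets $\{H\le h\}$, condition (B2) bounds the exponential by $\tau^{1-2\sigma+O(\delta)}$. Summing over these balls proves (C2).

*Step 2: the excess probability.* Fix an integer $p\ge2$ and let $v(s)=\min\{(s-2)_+,1\}$. Define $\Psi(s)=\int_0^sv^p$. This function is convex, and

$$\Psi(s)\ge(s-3)_+,\qquad0\le s\Psi'(s)-\Psi(s)\le3v(s)^p.$$

Set $I(t)=\int\Psi(\varphi)\,\omega$, so that $I(0)=0$. Write $v=v(\varphi)$ and $F=v^{(p+1)/2}$. Equations (A1) and (A2) give

$$\dot I=-\frac\gamma\beta\int\Psi''(\varphi)|\nabla\varphi|^2\omega+\dot\beta\int(H-E_0-\delta)\,(\varphi\Psi'-\Psi)\,\omega\le-\frac{c}{\beta}\int|\nabla F|^2\omega+3\dot\beta\int Hv^p\omega .$$

Apply (C2) to $F$, and put $\kappa=c\,\tau^{\sigma-1}/(b\ln\tau)$. The first term is then at most $-\kappa\int v^{p+1}\omega+\kappa\tau^{-a+O(\sigma)}$. For the second term, use

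$$3\dot\beta Hv^p\le\kappa v^{p+1}+\kappa^{-p}(3\dot\beta H)^{p+1}.$$

Before $t_b$, regularity of the ramp gives $\dot\beta\le Ab^2\ln^2\tau/\tau$. Also $\int H^{p+1}\omega\le C\tau^{b(E_0+1)}$. Integrating in time, we obtain

$$I(t_b)\le\tau^{-a+O(\sigma)}+C(\ln\tau)^{3p+2}\,\tau^{-p\sigma+b(E_0+1)}.$$

For large $p$ the second term is negligible. Since $\int(f-3\omega)_+\le I$, this proves (C1) once $\sigma$ is small enough.

*Step 3: later times.* Apart from a mass $\tau^{-a+\varepsilon}$, the density at $t_b$ is below $\tau^\varepsilon e^{-\beta(H-E_0)}$. This part has mass at most $C\tau^{\varepsilon-1-a}$ outside $\{H<K\}$. By Lemma 5(a), at most $C\tau^{\varepsilon-a}$ of it leaves $\{H<K\}$ afterwards. ∎

**Proof of part (iii).** Let $\Lambda$ be the component of $\{H<B_0\}$ containing $\chi_n$. By Lemma 1, $n_{\rm wind}=n$ on $\overline\Lambda$. Lemma 5(b) with $K=B_0$ and $E'=\pi\ell n^2$ gives (5). ∎

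**Proof of part (i).** *Upper bound.* Apply Lemma 6 to $\mathcal M_0$ with $b=2(1+\alpha)/E$, so that $K=E/2$. By Lemma 1, every field with $H\le E/2$ has $n_{\rm wind}=0$. Therefore

$$P(n_{\rm wind}\ne0)\le\tau^{-\alpha+o(1)}.$$

*Higher charges.* Apply Lemma 6 to $\mathcal M_1$ with $b=1/(4C_1\pi\ell)$. The resulting level $K_1=\pi\ell+(1+2\alpha)/b$ is bounded independently of $w$, so $C_1K_1<B_0$. Except with probability $\tau^{-2\alpha+o(1)}$, we have $H\le K_1$ throughout $[t_b,\tau]$.

On this event $n_{\rm wind}$ is constant after $t_b$, and $|n_{\rm wind}|\ge2$ requires $H\ge3\pi\ell$ at $t_b$. By (C1), the latter has probability at most $C\tau^{\varepsilon-2\pi\ell b}+\tau^{-2\alpha+\varepsilon}$. Since $2\pi\ell b=1/(2C_1)\ge2\alpha$, we conclude that

$$P(|n_{\rm wind}|\ge2)\le\tau^{-2\alpha+o(1)}.$$

*Lower bound.* Let $\Lambda$ be the component of $\{H<B\}$ containing $\chi_1$. It does not contain $\chi_0$, by the definition of $B$. It contains the minimizer that defines $E$, by Lemmas 1 and 2. Lemma 5(b) shows that $X_\tau\in\overline\Lambda$ with probability at least $\tau^{-\alpha-o(1)}$.

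Remove the events $H(X_\tau)>K_1$ and $|n_{\rm wind}|\ge2$, whose probability is at most $\tau^{-2\alpha+o(1)}$. Every remaining field lies in $\Lambda$. If it had $n_{\rm wind}=0$, Lemmas 1 and 2 would join it to $\chi_0$ below the level $B_0\le B$, which is impossible. Hence

$$P(|n_{\rm wind}|=1)\ge\tau^{-\alpha-o(1)}.$$

The reflection $x\to-x$ gives $p(1)=p(-1)$. Since $|n_{\rm wind}|\le L/2$, Eq. (3) follows. ∎
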